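\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\sg}[1]{\langle #1\rangle}

\title[A local proof of tempered symplectic distinction]
{Tempered symplectic distinction for quaternionic $\GL_n(D)$: a short local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field. According
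to a conjecture of Prasad, recently proved by Verma, the irreducible tempered
representations of $\GL_n(D)$ distinguished by $\Sp_n(D)$ are the products of
representations $\rho$ and $\delta_{m+1}(\rho)\times\delta_m(\rho)$, with
$\rho$ unitary, supercuspidal and distinguished. Verma's proof rests on the
classification of the distinguished discrete series, which was obtained from
automorphic forms, intertwining periods and the theory of types. We give a
short proof that uses none of these. The discrete series are dealt with by
counting, in two ways, the invariant linear forms on one induced
representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ any prime, and let
$D$ be the quaternion division algebra with centre $F$. We consider the group
$G_n=\GL_n(D)$ and its symmetric subgroup $H_n=\Sp_n(D)$. A representation
$\pi$ of $G_n$ will be called \emph{distinguished} when
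\[
 \Hom_{H_n}(\pi,\C)\neq0 .
\]

For the split pair $(\GL_{2n}(F),\Sp_{2n}(F))$, no generic representation,
and so no tempered one, is distinguished \cite{HeumosRallis}. Verma
\cite{Verma2018} began the study of the quaternionic pair, where distinguished
supercuspidal representations do exist. Sharma and Verma \cite{SV} worked out
the geometric lemma for this pair and showed that parabolic induction
preserves distinction.

For a unitary supercuspidal representation $\rho$, let $\delta_m(\rho)$ be the
unitary generalized Steinberg representation of length $m$, and let
$s(\rho)\in\{1,2\}$ be the positive number $s$ for which
$\rho\times\nu^s\rho$ is reducible, where $\nu=|\Nrd|_F$. The
\emph{elementary blocks} are
\[
 \cB_0(\rho)=\rho,\qquad
 \cB_m(\rho)=\delta_{m+1}(\rho)\times\delta_m(\rho)\quad(m\ge1).
\]
We give a simpler proof of the following statement, conjectured by Prasad and
proved by Verma \cite[Theorem~1.1]{Verma2026}.

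\begin{theorem}\label{thm:main}
An irreducible tempered representation $\pi$ of $G_n$ is distinguished if and
only if
\[
 \pi\simeq\cB_{m_1}(\rho_1)\times\cdots\times\cB_{m_k}(\rho_k)
\]
for some integers $m_i\ge0$ and distinguished unitary supercuspidal
representations $\rho_i$ of $G_{r_i}$, with $\sum_i(2m_i+1)r_i=n$.
\end{theorem}

The proof in \cite{Verma2026} is a reduction to the discrete series, and most
of its weight lies in three results that it quotes.
\begin{enumerate}[label=(\Alph*)]
\item \emph{The representation $\delta_m(\rho)$ is not distinguished if
$m\ge2$.} This is a special case of Theorem~\ref{thm:main}. Matringe,
S\'echerre, Stevens and Suzuki \cite{MSSS} proved it by globalizing $\rho$ and
comparing the functional equations of local and global intertwining periods.
\item \emph{If $\rho$ is distinguished, then $s(\rho)=2$.} This is
\cite[Theorem~1.2]{Verma2018}. Its proof uses globalization and the global
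Jacquet--Langlands correspondence.
\item \emph{If $s(\rho)=2$, then $\rho$ is distinguished.} For odd $p$ this
was proved in \cite{MSSS} with Bushnell--Kutzko types. For general $p$,
\cite{Verma2026} relies on the preprint \cite{Matringe}, which we know only
through that citation.
\end{enumerate}

We assume none of these. Statement (C) turns out to be unnecessary, and (A)
and (B) have a one-page local proof, which is the new part of this paper. Its
idea is as follows. Put $s=s(\rho)$. If (A) failed, the representation
\[
 \nu^{s+1}\rho\times\rho\times\nu^{3s/2}\delta_2(\rho)
\]
would carry two independent invariant forms, one from a distinguished quotient
and one from a closed orbit. But its first two factors commute, and after
exchanging them the geometric lemma leaves room for only one form. A similar
exchange of two factors deduces (B) from (A). Another gives (C) in a few lines
(Remark~\ref{rem:C}), so Prasad's conjecture on discrete series is reproved
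along the way.

Apart from the standard representation theory of $G_n$, we use three published
local results: the geometric lemma for a maximal parabolic subgroup, the
hereditary property, and multiplicity one. The first two are used in
\cite{Verma2026}, and the third is used in the proof of (A) in \cite{MSSS}.

The passage from (A) and (B) to Theorem~\ref{thm:main} follows Verma's plan.
The construction of the blocks from a closed orbit and the removal of a
longest segment are both taken from \cite[\S\S5--6]{Verma2026}. We shorten the
second step by treating all cuspidal lines together, which avoids (C), and by
finding the adjacent factor from a sum of exponents. The devices of comparing
two realizations of an induced representation and of counting invariant forms
appear, for $G_2$, in \cite[\S4]{Verma2018}.

Section~\ref{sec:prelim} states the results that we quote and draws three
consequences from the geometric lemma. Section~\ref{sec:lines} proves (A) and
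(B). The two directions of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:existence} and~\ref{sec:converse}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The symmetric pair}

The group $H_n$ is the fixed group of the involution
$\theta(g)=w_n\,{}^t\overline g^{\,-1}w_n$ of $G_n$, where $w_n$ is the
antidiagonal permutation matrix and the bar is quaternionic conjugation.
Representations of $G_n$ are smooth, complex and of finite length. Parabolic
induction $\times$ and the Jacquet functors $r_{(n_1,\dots,n_t)}$ are
normalized and refer to block upper triangular subgroups. We allow $n=0$; the
trivial representation of $G_0$ is tempered and distinguished, and is the
empty product.

An \emph{invariant form} on a representation $\pi$ of $G_n$ is an element of
$\Hom_{H_n}(\pi,\C)$. Put
\[
 \mu(\pi)=\dim\Hom_{H_n}(\pi,\C).
\]
Twisting by a power of $\nu$ does not change $\mu(\pi)$, as $\nu$ is trivial
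on $H_n$. For irreducible $\pi$ and $\pi'$ the following are known.
\begin{itemize}
\item \emph{Duality} \cite{Raghuram}: $\pi\circ\theta$ is isomorphic to the
contragredient of $\pi$.
\item \emph{Multiplicity one} \cite[Theorem~1.1]{Verma2018}: $\mu(\pi)\le1$.
\item \emph{Heredity} \cite[\S4]{SV}, an application of \cite{BD}: if $\pi$
and $\pi'$ are distinguished, so is $\pi\times\pi'$.
\end{itemize}

\subsection{Segments and discrete series}

The facts in this subsection and the next are standard; see
\cite{BZ,DKV,Tadic}. An irreducible supercuspidal representation is uniquely
of the form $\nu^x\rho$ with $x$ real and $\rho$ unitary, and we call $x$ its
\emph{exponent}. The exponents of an arbitrary representation are those
occurring in the supercuspidal supports of its irreducible subquotients.

Fix a unitary supercuspidal representation $\rho$ of $G_d$, and put
$s=s(\rho)$. For real $a,b$ with $b-a\in s\mathbb Z_{\ge0}$, let $\sg{a,b}$ be
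the unique irreducible quotient of
\[
 \nu^a\rho\times\nu^{a+s}\rho\times\cdots\times\nu^b\rho .
\]
Note that $a$ and $b$ are exponents of $\nu$, not of $\nu^s$. We write
$\sg{a}=\nu^a\rho$, and we let the empty segment $\sg{a,a-s}$ stand for the
trivial representation of $G_0$. As $\rho$ and $m\ge1$ vary, the
representations
\[
 \delta_m(\rho)=\sg{-e,e},\qquad e=s(m-1)/2,
\]
exhaust the unitary discrete series. We take $\delta_0(\rho)$ to be empty, so
that $\cB_m(\rho)=\delta_{m+1}(\rho)\times\delta_m(\rho)$ for all $m\ge0$.

The nonzero Jacquet modules $r_{(k,l)}\sg{a,b}$, with $k,l\ge0$, are the
representations
\begin{equation}\label{eq:jacquet}
 \sg{c+s,b}\otimes\sg{a,c},\qquad c=a-s,\ a,\ a+s,\ \dots,\ b,
\end{equation}
and for each such $c$ there are maps
\begin{equation}\label{eq:cut}
 \sg{a,c}\times\sg{c+s,b}\twoheadrightarrow\sg{a,b}
 \hookrightarrow\sg{c+s,b}\times\sg{a,c}.
\end{equation}
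For real $x$,
\begin{equation}\label{eq:irred}
 \sg{x}\times\sg{a,b}\ \text{ is irreducible if }\ x\notin\{a-s,\ b+s\}.
\end{equation}
The factors of an irreducible product may be permuted without changing its
isomorphism class.

\subsection{Tempered representations and Jacquet modules}\label{ss:tempered}

Any product of unitary discrete series is irreducible and tempered, and all
irreducible tempered representations arise in this way.

The Jacquet module $r_{(k,l)}(\sigma_1\times\cdots\times\sigma_u)$ has a
filtration with graded pieces
\begin{equation}\label{eq:leibniz}
 (S_1\times\cdots\times S_u)\otimes(T_1\times\cdots\times T_u),
\end{equation}
where $S_i\otimes T_i$ runs over the composition factors of the
$r_{(k_i,l_i)}(\sigma_i)$, subject to $\sum k_i=k$ and $\sum l_i=l$. Every
nonzero subquotient of a product of supercuspidal representations of $G_d$ has
nonzero image under $r_{(d,\dots,d)}$.

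\subsection{The geometric lemma for a maximal parabolic subgroup}

Let $\lambda$ and $\sigma$ be representations of $G_k$ and $G_l$, and put
$n=k+l$. We use the geometric lemma in the form given in
\cite[Corollary~4.1]{SV}, a case of \cite[Proposition~4.1]{Offen}. The
restriction of $\lambda\times\sigma$ to $H_n$ has a filtration with graded
pieces $J_j$, $0\le j\le\min(k,l)$. The piece $J_0$ is a subrepresentation,
the piece $J_{\min(k,l)}$ is a quotient, and
\begin{equation}\label{eq:mackey}
 \Hom_{H_n}(J_j,\C)\simeq
 \Hom_{G_j\times H_{k-j}\times H_{l-j}}
 \bigl(r_{(j,k-j)}\lambda\otimes r_{(l-j,j)}\sigma,\ \nu\bigr).
\end{equation}
Here $(g,h,h')$ acts on the tensor product through $(g,h,h',\theta(g))$, and
on the target by $\nu(g)$. The filtration is defined by supports and
\eqref{eq:mackey} is Frobenius reciprocity, so both are functorial in
$\lambda$ and $\sigma$.

To fix the normalization, we recall where $\nu$ comes from. The piece $J_j$
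belongs to the orbit of $k$-dimensional subspaces $W$ of the Hermitian space
$D^n$ whose radical $R$ has dimension $j$. On $\GL(R)=G_j$, the modulus
character of the stabilizer of $W$ in $H_n$ is $\nu^{2n-2j+1}$, while that of
the stabilizer of the flag $R\subset W\subset R^\perp$ in $G_n$ has square
root $\nu^{2n-2j}$.

\begin{lemma}\label{lem:orbits}
Let $\lambda$ and $\sigma$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda\times\sigma$ is distinguished, then for some $j$ there are
irreducible subquotients $A\otimes B$ of $r_{(j,k-j)}\lambda$ and $S\otimes T$
of $r_{(l-j,j)}\sigma$ such that $A\simeq\nu T$ and both $B$ and $S$ are
distinguished.
\item If every exponent of $\lambda$ is at most every exponent of $\sigma$,
then
\[
 \mu(\lambda\times\sigma)\le\mu(\lambda)\,\mu(\sigma).
\]
\item Let $\tau$ and $\eta$ be irreducible, with $\eta$ distinguished. Then
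$\nu\tau\times\eta\times\tau$ has an invariant form whose restriction to
$\nu\tau\times K$ is nonzero for every nonzero subrepresentation $K$ of
$\eta\times\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some $J_j$ has a nonzero invariant form. For any such $j$, the right side
of \eqref{eq:mackey} remains nonzero for some composition factor
$A\otimes B\otimes S\otimes T$ of the tensor product. Hence $B$ and $S$ are
distinguished and $\Hom_{G_j}(A\otimes(T\circ\theta),\nu)\ne0$. By duality,
$A\simeq\nu T$.

(b) For $j>0$, an isomorphism $A\simeq\nu T$ would make an exponent of
$\lambda$ exceed an exponent of $\sigma$ by $1$. So only $J_0$ can have a
nonzero invariant form. By \eqref{eq:mackey}, the invariant forms on $J_0$
make up the dual of the tensor product of coinvariants
$\lambda_{H_k}\otimes\sigma_{H_l}$, which has dimension
$\mu(\lambda)\mu(\sigma)$.

(c) Take $\lambda=\nu\tau$ and $\sigma=\eta\times\tau$. Then $k\le l$, so
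$J_k$ is a quotient. Let $q\colon r_{(l-k,k)}\sigma\to\eta\otimes\tau$ be the
map adjoint to the identity of $\sigma$. Duality and the distinction of $\eta$
provide
\[
 0\ne\beta\in\Hom_{G_k\times H_{l-k}}(\nu\tau\otimes\eta\otimes\tau,\ \nu).
\]
Through \eqref{eq:mackey}, $\beta\circ(1\otimes q)$ defines an invariant form
on $\lambda\times\sigma$. By functoriality, its restriction to
$\lambda\times K$ corresponds to $\beta\circ(1\otimes q_K)$, where $q_K$ is the
restriction of $q$ to $r_{(l-k,k)}K$. The map $q_K$ is adjoint to the inclusion
$K\subset\sigma$, so it is nonzero. Since $\eta\otimes\tau$ is irreducible,
$q_K$ is surjective, and so $\beta\circ(1\otimes q_K)\neq0$.
\end{proof}

\section{Distinguished supercuspidal lines}\label{sec:lines}

In this section $\rho$ is a unitary supercuspidal representation of $G_d$, and
$s=s(\rho)$. We prove statements (A) and (B) of the introduction.

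\begin{proposition}\label{prop:A}
If $m\ge2$, then $\delta_m(\rho)$ is not distinguished.
\end{proposition}

\begin{proof}
Suppose that it is. Applying Lemma~\ref{lem:orbits}(b) to the source of the
surjection in \eqref{eq:cut}, we see that $\delta_j(\rho)$ is distinguished for
all $j\le m$. In particular $\sg{x}$ and $\sg{x,x+s}$ are distinguished for all
real $x$. Put
\[
 \Pi=\sg{0}\times\sg{s,2s},\qquad \xi=\sg{s+1}.
\]

\emph{Step 1: $\Pi$ has a nonzero subrepresentation $K$ such that $\Pi/K$ is
irreducible and distinguished.}
Both $\Pi$ and $\Pi'=\sg{0,s}\times\sg{2s}$ are quotients of
$I=\sg{0}\times\sg{s}\times\sg{2s}$, and both are distinguished by heredity.
Lemma~\ref{lem:orbits}(b) and multiplicity one give $\mu(I)\le1$. So a single
nonzero invariant form on $I$ vanishes on the kernels of both $I\to\Pi$ and
$I\to\Pi'$. Dividing $I$ by the sum of these kernels, we obtain a
distinguished common quotient $Y$ of $\Pi$ and $\Pi'$.

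By \eqref{eq:jacquet} and \eqref{eq:leibniz}, the composition factors
$\sg{x}\otimes\sg{y}\otimes\sg{z}$ of the Jacquet modules $r_{(d,d,d)}$ are
given by the following triples $(x,y,z)$:
\[
\begin{array}{llll}
 \Pi: & (0,2s,s), & (2s,0,s), & (2s,s,0);\\[2pt]
 \Pi': & (s,0,2s), & (s,2s,0), & (2s,s,0).
\end{array}
\]
The lists share only one triple, so $r_{(d,d,d)}Y$ has length one. Therefore
$Y$ is irreducible, and the kernel $K$ of $\Pi\to Y$ is nonzero.

\emph{Step 2: $\mu(\xi\times\Pi)\ge2$.}
By heredity $\xi\times(\Pi/K)$ is distinguished. Thus $\xi\times\Pi$ has a
nonzero invariant form which vanishes on $\xi\times K$.

Now let $\eta=\sg{0}\times\sg{2s}$ and $\tau=\sg{s}$, so that $\xi=\nu\tau$.
The representation $\eta$ is irreducible by \eqref{eq:irred} and distinguished
by heredity, and $\Pi$ embeds in $\eta\times\tau$ by \eqref{eq:cut}. The form
of Lemma~\ref{lem:orbits}(c) therefore restricts to an invariant form on
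$\xi\times\Pi$ which does not vanish on $\xi\times K$. The two forms are
linearly independent.

\emph{Step 3: $\mu(\xi\times\Pi)\le1$.}
The number $s+1$ is none of $-s$, $s$, $0$, $3s$. By \eqref{eq:irred}, both
$\xi\times\sg{0}$ and $\xi\times\sg{s,2s}$ are irreducible. The first of these
facts gives
\[
 \xi\times\Pi\simeq\sg{0}\times\bigl(\xi\times\sg{s,2s}\bigr).
\]
The factor in parentheses is irreducible with positive exponents. Hence
$\mu(\xi\times\Pi)\le1$ by Lemma~\ref{lem:orbits}(b) and multiplicity one. This
contradicts Step~2.
\end{proof}

\begin{proposition}\label{prop:B}
If $\rho$ is distinguished, then $s(\rho)=2$.
\end{proposition}

\begin{proof}
Suppose that $s=1$. Then $\sg{0,1}$ embeds in $\sg{1}\times\sg{0}$, so
Lemma~\ref{lem:orbits}(c), with $\eta=\sg{1}$ and $\tau=\sg{0}$, shows that
$\sg{1}\times\sg{0,1}$ is distinguished. This product is irreducible by
\eqref{eq:irred}, hence isomorphic to $\sg{0,1}\times\sg{1}$. By
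Lemma~\ref{lem:orbits}(b), $\sg{0,1}=\nu^{1/2}\delta_2(\rho)$ is
distinguished, contrary to Proposition~\ref{prop:A}.
\end{proof}

\begin{remark}[The discrete-series conjecture]\label{rem:C}
Statement (C) is not needed below, but it follows just as quickly; for $d=1$
the argument is essentially in \cite[\S4]{Verma2018}. By
Lemma~\ref{lem:orbits}(c) with $\eta$ empty, $\sg{1}\times\sg{0}$ is always
distinguished. If $s=2$, it is irreducible and so isomorphic to
$\sg{0}\times\sg{1}$. Then $\rho$ is distinguished by
Lemma~\ref{lem:orbits}(b).

Now $s(\rho)=2$ exactly when the Jacquet--Langlands transfer of $\rho$ is not
supercuspidal \cite{DKV}. We thus recover, for every $p$, the classification
predicted in \cite[Conjecture~7.1(1)]{Verma2018}: the distinguished discrete
series are the supercuspidal representations with non-supercuspidal transfer.
\end{remark}

\section{Existence of periods on the elementary blocks}\label{sec:existence}

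\begin{proposition}\label{prop:blocks}
If $\rho$ is a distinguished unitary supercuspidal representation, then
$\cB_m(\rho)$ is distinguished for every $m\ge0$.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Since $s(\rho)=2$ by Proposition~\ref{prop:B}, the
embedding in \eqref{eq:cut} gives
\[
 \delta_{m+1}(\rho)=\sg{-m,m}\hookrightarrow\sg{m}\times\sg{-m,m-2}
 =\nu^m\rho\times\nu^{-1}\delta_m(\rho).
\]
Apply Lemma~\ref{lem:orbits}(c) with $\eta=\nu^m\rho$,
$\tau=\nu^{-1}\delta_m(\rho)$ and $K=\delta_{m+1}(\rho)$. It shows that
$\delta_m(\rho)\times\delta_{m+1}(\rho)\simeq\cB_m(\rho)$ is distinguished.
\end{proof}

\section{The converse: rank reduction}\label{sec:converse}

\begin{proposition}[Rank reduction]\label{prop:reduction}
Let $\pi$ be a distinguished irreducible tempered representation of $G_n$,
with $n\ge1$. Then $\pi\simeq\cB_m(\rho)\times S$, where $m\ge0$, $\rho$ is a
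distinguished unitary supercuspidal representation, and $S$ is irreducible,
tempered and distinguished.
\end{proposition}

\begin{proof}
Write $\pi=\delta_L(\rho)\times\sigma$, where $L\ge1$ and
$\sigma=\sigma_1\times\cdots\times\sigma_u$ is a product of unitary discrete
series, none of which is $\delta_{L'}(\rho)$ with $L'>L$. Put $s=s(\rho)$ and
$e=s(L-1)/2$, so that $\delta_L(\rho)=\sg{-e,e}$. By
Lemma~\ref{lem:orbits}(a) and \eqref{eq:jacquet}, there are a number $c$ and
an irreducible subquotient $S\otimes T$ of a Jacquet module of $\sigma$ such
that
\[
 T\simeq\nu^{-1}\sg{c+s,e},\qquad
 \sg{-e,c}\text{ and }S\text{ are distinguished}.
\]

If $\sg{-e,c}$ were empty, then $\nu^{-e-1}\rho$ would lie in the supercuspidal
support of $T$, and hence in that of $\sigma$. The choice of $L$ forbids this.
By Proposition~\ref{prop:A}, the segment $\sg{-e,c}$ therefore has length one.
So $c=-e$ and $\rho$ is distinguished. Proposition~\ref{prop:B} gives $s=2$,
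and thus
\[
 T\simeq\sg{1-e,e-1}=\delta_{L-1}(\rho).
\]

Next, $S\otimes T$ is a subquotient of one of the representations
\eqref{eq:leibniz}. By \eqref{eq:jacquet}, each $T_i$ is a lower part of the
segment of $\sigma_i$, and that segment is centred at $0$. The exponents of
$T_i$ therefore have negative sum, unless $T_i$ is empty or equal to
$\sigma_i$, when the sum is $0$. The exponents of $T$ add up to $0$, so every
$T_i$ is empty or equal to $\sigma_i$.

The two products in \eqref{eq:leibniz} are thus complementary subproducts of
$\sigma_1\times\cdots\times\sigma_u$. They are irreducible and tempered by
\S\ref{ss:tempered}, so they are $S$ and $T$, and $\sigma\simeq T\times S$.
Hence
\[
 \pi\simeq\delta_L(\rho)\times\delta_{L-1}(\rho)\times S
 =\cB_{L-1}(\rho)\times S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any product of elementary blocks is irreducible by \S\ref{ss:tempered}. If the
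$\rho_i$ are distinguished, then Proposition~\ref{prop:blocks} and repeated use
of heredity show that $\cB_{m_1}(\rho_1)\times\cdots\times\cB_{m_k}(\rho_k)$ is
distinguished. Conversely, a distinguished irreducible tempered representation
of $G_n$ is such a product, by Proposition~\ref{prop:reduction} and induction
on $n$. Comparing ranks gives $\sum_i(2m_i+1)r_i=n$.
\end{proof}

\end{document}
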